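\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Complete minimal surfaces in $\Sph^4$]{Instability and Morse index of complete minimal surfaces in $\Sph^4$}
\author{Claude}
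\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a metric of positive scalar curvature on $\Sph^4$ which is conformal to the round one. We prove that $(\Sph^4,g)$ contains no complete stable minimal surface. Nothing is assumed about topology, orientability, curvature or area growth, and the result appears to be new for the round metric. We also prove that every closed minimal surface $\Sigma$ in $(\Sph^4,g)$ satisfies
\[
|\Sigma|\le e^{C/\varepsilon}\ind(\Sigma)+\varepsilon\max\{0,-\chi(\Sigma)\},\qquad 0<\varepsilon\le1,
\]
with $C=C(g)$. Thus the Morse index grows linearly with the area as long as the genus grows at most linearly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positive curvature tends to make minimal submanifolds unstable. For hypersurfaces this is a statement about a scalar operator. In higher codimension the Jacobi operator is a system, and much less is known. This paper concerns the first such case, surfaces in the four-sphere.

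Throughout, a minimal surface is a smooth minimal immersion $f$ of a connected surface $\Sigma$ without boundary. It need not be orientable, embedded or proper. We write $|\Sigma|$ for its area, $A$ for its second fundamental form and $\ind(\Sigma)$ for its Morse index. The basic result for closed submanifolds is the following.

\medskip
\noindent{\bf Theorem A} (Simons \cite{Simons}). {\it A round sphere contains no closed stable minimal submanifold.}
\medskip

Multiplying Simons' test sections by a cut-off function $\eta$, one finds that a stable minimal surface in the unit sphere satisfies $\int|\nabla\eta|^2\ge2\int\eta^2$. This excludes complete surfaces of subexponential area growth. It says nothing once the bottom of the spectrum of $\Sigma$ is at least $2$. In a three-manifold of positive Ricci curvature, Schoen and Yau \cite{SY} excluded all complete two-sided stable minimal surfaces, using the positive Jacobi functions of \cite{FCS}. That tool is not available in codimension two, and one is left with the question:

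\smallskip
{\it Does $\Sph^4$ contain a complete stable minimal surface?}
\smallskip

This is the model case of the general problem of whether stable minimal surfaces can be large under positive isotropic curvature; see \cite{Fraser,FS}. Its quantitative form asks whether a minimal surface of large area has large index. Here there is a recent estimate.

\medskip
\noindent{\bf Theorem B} (Bernstein--Ketover \cite{BK}). {\it A closed orientable minimal surface in the round $\Sph^n$ satisfies
\[
\ind(\Sigma)\ge \frac{c\,|\Sigma|}{(n+1)^2(\operatorname{genus}(\Sigma)+1)}
\]
for a universal constant $c>0$.}
\medskip

The right-hand side stays bounded when the genus is comparable to the area. This happens, for instance, for the finite covers of a fixed surface of genus at least two.

Our main result answers the question and gives a linear index bound in this range. Let $g_0$ be the metric of the unit sphere $\Sph^4\subset\R^5$.

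\begin{theorem}\label{main}
Let $g=v^2g_0$ be a smooth metric of positive scalar curvature on $\Sph^4$.
\begin{enumerate}
\item Every complete minimal surface in $(\Sph^4,g)$ is unstable.
\item There is $C=C(g)$ such that every closed minimal surface $\Sigma$ in $(\Sph^4,g)$ satisfies
\begin{equation}\label{eq:main}
|\Sigma|\le e^{C/\varepsilon}\ind(\Sigma)+\varepsilon\gamma(\Sigma)\qquad\text{for all }0<\varepsilon\le1,
\end{equation}
where $\gamma(\Sigma)\coloneqq\max\{0,-\chi(\Sigma)\}$.
\end{enumerate}
\end{theorem}

We mention the work closest to ours. For a conformally flat four-manifold, positive scalar curvature is the same as positive isotropic curvature. Under the latter condition, Micallef and Moore \cite{MM} proved that minimal two-spheres are unstable, and Fraser \cite{Fraser} and Fraser--Schoen \cite{FS} treated tori with the help of finite covers. Franz and Trinca \cite{FT} extended Theorem A to conformal spheres under a pinching condition on the sectional curvature. Micallef \cite{Micallef} showed that complete oriented parabolic stable minimal surfaces in $\R^4$ are holomorphic. For closed surfaces of low index in the round $\Sph^4$ we refer to \cite{BK,CLW}.

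We deduce Theorem~\ref{main} from two further theorems. The first one eliminates the second fundamental form from the second variation $Q$. Let $\tS\to\Sigma$ be the orientation double cover, and for $q\in\Sph^4$ set
\begin{equation}\label{eq:w}
w_q(x)\coloneqq v(x)\,(1-x\cdot q),\qquad \kappa\coloneqq\tfrac1{12}\Scal_g .
\end{equation}
Functions on $\Sph^4$ are pulled back to $\tS$ without change of notation.

\begin{theorem}\label{thm:trace}
Let $\Sigma$ be a minimal surface in $(\Sph^4,v^2g_0)$. There are Hermitian holomorphic line bundles $E_+,E_-$ over $\tS$, with $E_+\otimes E_-$ holomorphically isometric to $\Lambda^{1,0}\tS$, which have the following property. For every $q\in\Sph^4$ and each sign, there are complex linear maps $V_1,V_2:C_c^\infty(E_\pm)\to C_c^\infty(N\Sigma\otimes\C)$ such that
\begin{equation}\label{eq:trace}
Q(V_1\psi)+Q(V_2\psi)=2\cB_q(\psi),\qquad
\cB_q(\psi)\coloneqq\int_{\tS}w_q\big(|\db\psi|^2-\kappa|\psi|^2\big).
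\end{equation}
\end{theorem}

The freedom to choose $q$ is used twice. Since $w_q+w_{-q}=2v$, stability gives a spectral gap for $\db$ on $E_-$. By duality, $E_+$ then has a meromorphic section which has a simple pole at a prescribed point $p$ and is square integrable away from it. If we now take $q=f(p)$, the weight $w_q$ vanishes to second order at the pole. The pole can therefore be cut off at arbitrarily small cost, and \eqref{eq:trace} becomes negative.

The second theorem carries this out with many poles, which need only be mapped close to $q$. For $0<\rho\le1$ let
\[
\Sigma_\rho\coloneqq\{p\in\Sigma \mid |A|\le\rho^{-1}\text{ on the open intrinsic ball }B_\rho(p)\}.
\]

\begin{theorem}\label{thm:sheets}
Let $g$ be as in Theorem~\ref{main}. There is $C_1=C_1(g)$ with the following property. Let $\Sigma$ be a complete minimal surface, $0<\rho\le1$ and $q\in\Sph^4$. If $p_1,\dots,p_k\in\Sigma_\rho$ have pairwise intrinsic distance at least $\rho$ and
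\[
d_g(f(p_j),q)\le e^{-C_1/\rho^2},\qquad 1\le j\le k,
\]
then $k\le6\ind(\Sigma)$.
\end{theorem}

No hypothesis is made on $\Sigma$ outside the balls $B_\rho(p_j)$. This has the following consequence.

\begin{corollary}\label{cor}
Let $g$ be as in Theorem~\ref{main}. There is $C=C(g)$ such that every complete minimal surface satisfies
\begin{equation}\label{eq:regular}
|\Sigma_\rho|\le e^{C/\rho^2}\ind(\Sigma),\qquad 0<\rho\le1.
\end{equation}
A complete minimal surface with finite index and bounded second fundamental form is closed. If $\Sigma$ is closed, then every connected $d$-sheeted cover of $\Sigma$ has index at least $c\,d$, where $c=c(\Sigma,g)>0$.
\end{corollary}

\begin{remark}
(1) Taking $\varepsilon=|\Sigma|/(2|\Sigma|+2\gamma)$ in \eqref{eq:main} gives
\[
\ind(\Sigma)\ge\tfrac12|\Sigma|\exp\big(-2C(1+\gamma/|\Sigma|)\big).
\]
Ejiri and Micallef \cite{EM} bound the index from above linearly in the area and the genus. Hence, among surfaces with $\gamma\le M|\Sigma|$ for a fixed $M$, the index is comparable to the area.

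(2) We do not know whether the term $\varepsilon\gamma$ can be removed from \eqref{eq:main}, nor whether the curvature bound is needed in the second statement of Corollary~\ref{cor}.

(3) Theorem~\ref{main}(1) is a global statement about the ambient space. Appendix~\ref{appB} exhibits a complete stable minimal plane for a conformal metric of uniformly positive scalar curvature on an open subset of $\Sph^4$.
\end{remark}

Several ingredients of the proof are known. Summing a second variation over test sections which have been rotated by a parallel complex structure goes back to Lawson and Simons \cite{LS}. It is used for harmonic maps in \cite{CWZ} and for submanifolds of codimension two in \cite{BK}. The complex form of the second variation is that of Micallef and Wolfson \cite{MW}. A factorization of $\Lambda^{1,0}$ into two line bundles also underlies the Weierstrass representation of surfaces in four-space \cite{PP}. The passage from a spectral gap to the solvability of $\db$ is H\"ormander's duality argument \cite{Hormander}.

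\medskip
\noindent\textit{Organization of the paper.} Section~\ref{sec2} collects the second variation formula and the facts about spinors that we need. Theorem~\ref{thm:trace} is proved in Section~\ref{sec3}, and Theorem~\ref{thm:sheets} in Section~\ref{sec4}. Section~\ref{sec5} contains the proofs of Theorem~\ref{main}(1) and Corollary~\ref{cor}, and Section~\ref{sec6} that of Theorem~\ref{main}(2). Appendix~\ref{appA} constructs the twistor spinors which produce the weights $w_q$. Appendix~\ref{appB} contains the example.

\section{Preliminaries}\label{sec2}

We write $\la\cdot,\cdot\ra$ for the complex bilinear extension of $g$. Hermitian products are written $(\cdot,\cdot)$ and are linear in the first entry. Our convention for the curvature is $R(X,Y,U,W)=\la R(X,Y)W,U\ra$. The letters $c,C$ denote positive constants which depend only on $g$ and may change from line to line.

\subsection{The second variation and the Morse index}
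For $s\in C_c^\infty(N\Sigma\otimes\C)$ set
\begin{equation}\label{eq:Q}
Q(s)\coloneqq\int_\Sigma|\nabla^\perp s|^2-(\mathcal Rs,s),
\end{equation}
where the Hermitian endomorphism $\mathcal R$ is given by
\[
(\mathcal Rs,s)=\sum_{i,j}|\la A(e_i,e_j),s\ra|^2+\sum_iR(s,e_i,\bar s,e_i).
\]
For real $s$ this is the second variation of area. For real $s_1,s_2$ we have $Q(s_1+is_2)=Q(s_1)+Q(s_2)$. The index is the supremum of the dimensions of the spaces of real compactly supported sections on which $Q$ is negative definite, and $\Sigma$ is stable if its index is zero.

\begin{lemma}\label{lem:index}
If $I=\ind(\Sigma)<\infty$, then $Q\ge0$ on a subspace of $C_c^\infty(N\Sigma\otimes\C)$ of complex codimension $I$.
\end{lemma}

\begin{proof}
Let $W$ be a real negative definite subspace of dimension $I$. Its $Q$-orthogonal complement has codimension $I$, and $Q\ge0$ there by the maximality of $W$. Now complexify.
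\end{proof}

\subsection{The complexified second variation}
A point of $\tS$ is a point of $\Sigma$ together with an orientation of its tangent plane. Thus $\tS$ is a Riemann surface, with two components if $\Sigma$ is orientable, and it is minimally immersed. We use local positive orthonormal frames $e_1,\dots,e_4$ of $T\Sph^4$ along $\tS$ such that $e_1,e_2$ is a positive tangent frame. Put
\[
Z\coloneqq\tfrac1{\sqrt2}(e_1-ie_2),\qquad \nu\coloneqq\tfrac1{\sqrt2}(e_3-ie_4).
\]
The complexified normal bundle of $\tS$ is the orthogonal sum of the parallel line bundles
\[
N_+\coloneqq\C\nu,\qquad N_-\coloneqq\C\bar\nu .
\]
Passing to the other sheet of $\tS$ replaces $(Z,\nu)$ by $(\bar Z,\bar\nu)$. A Hermitian line bundle over $\tS$ with a metric connection is holomorphic with $\db=\nabla^{0,1}$, and $|\db\psi|=|\nabla_{\bar Z}\psi|$.

Let $\widetilde Q$ be the form \eqref{eq:Q} of $\tS$. We include the proof of the next formula in order to fix the constants.

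\begin{lemma}[\cite{MW}]\label{lem:MW}
For $s\in C_c^\infty(N_\pm)$ we have
\[
\widetilde Q(s)=2\int_{\tS}|\nabla^\perp_{\bar Z}s|^2-|\la A(Z,Z),s\ra|^2-\kappa|s|^2 .
\]
\end{lemma}

\begin{proof}
Minimality means $A(Z,\bar Z)=0$, so $|(\nabla_Zs)^\top|=|\la A(Z,Z),s\ra|$. By definition, the integrand of $\widetilde Q(s)$ is
\[
|\nabla_Z^\perp s|^2+|\nabla_{\bar Z}^\perp s|^2-|(\nabla_Zs)^\top|^2-|(\nabla_{\bar Z}s)^\top|^2-R(s,Z,\bar s,\bar Z)-R(s,\bar Z,\bar s,Z).
\]
Integration by parts with the ambient connection and the first Bianchi identity give
\[
\int|\nabla_Zs|^2-|\nabla_{\bar Z}s|^2=\int R(Z,\bar Z,\bar s,s)=\int R(s,\bar Z,\bar s,Z)-R(s,Z,\bar s,\bar Z).
\]
We split the left-hand side into normal and tangential parts and use this identity to eliminate $|\nabla_Z^\perp s|^2$. The result is
\[
\widetilde Q(s)=2\int|\nabla_{\bar Z}^\perp s|^2-|(\nabla_Zs)^\top|^2-R(s,Z,\bar s,\bar Z).
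\]
Since $g$ is conformally flat, $R$ is the Kulkarni--Nomizu product of $g$ with the Schouten tensor $P$, whose trace is $\Scal_g/6$. Hence
\[
R(\nu,Z,\bar\nu,\bar Z)=P(\nu,\bar\nu)+P(Z,\bar Z)=\tfrac12\operatorname{tr}P=\kappa,
\]
and the same holds with $\nu$ and $\bar\nu$ exchanged.
\end{proof}

\subsection{Spinors}\label{sec:spin}
We refer to \cite{BFGK,LM} for the following standard facts. The spinor bundle of $(\Sph^4,g)$ is an orthogonal parallel sum $\cS=\cS^+\oplus\cS^-$ of Hermitian bundles of rank two. We label them so that $e_1e_2e_3e_4$ acts on $\cS^\pm$ by $\mp1$. Clifford multiplication by complex vectors exchanges $\cS^+$ and $\cS^-$ and satisfies
\begin{equation}\label{eq:cliff}
XY+YX=-2\la X,Y\ra,\qquad (X\cdot\sigma,\sigma')=-(\sigma,\bar X\cdot\sigma').
\end{equation}
There is a parallel antilinear isometry $j$ of $\cS$ which preserves $\cS^\pm$ and satisfies $j^2=-1$ and $j(X\cdot\sigma)=\bar X\cdot j\sigma$. In particular $(\sigma,j\sigma)=0$. Finally,
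\begin{equation}\label{eq:mu}
\la\mu(\sigma_+\otimes\sigma_-),X\ra\coloneqq\tfrac1{\sqrt2}(X\cdot\sigma_+,j\sigma_-)
\end{equation}
defines a parallel unitary isomorphism $\mu:\cS^+\otimes\cS^-\to T\Sph^4\otimes\C$.

A spinor field $\tau$ is a \emph{twistor spinor} if there is a spinor field $\tau'$ with
\begin{equation}\label{eq:twistor}
\nabla_X\tau=X\cdot\tau'\qquad\text{for all }X .
\end{equation}

\begin{lemma}\label{lem:twistor}
For every $q\in\Sph^4$ and each sign, there are twistor spinors $\tau_1,\tau_2\in\Gamma(\cS^\pm)$ of $g$ such that
\begin{equation}\label{eq:parseval}
\sum_{\alpha=1}^2(\tau_\alpha,\sigma)\overline{(\tau_\alpha,\sigma')}=w_q\,(\sigma',\sigma)\qquad\text{for all }\sigma,\sigma'\in\cS^\pm .
\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{appA}.

\section{Proof of Theorem \ref{thm:trace}}\label{sec3}

\subsection{The line bundles}
Along $\tS$ define
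\[
\ell_+\coloneqq\{\sigma\mid Z\cdot\sigma=\nu\cdot\sigma=0\},\qquad
\ell_-\coloneqq\{\sigma\mid Z\cdot\sigma=\bar\nu\cdot\sigma=0\}.
\]
The condition $Z\cdot\sigma=0$ is equivalent to $e_1e_2\cdot\sigma=i\sigma$, and $\nu\cdot\sigma=0$ is equivalent to $e_3e_4\cdot\sigma=i\sigma$. The commuting skew-Hermitian operators $e_1e_2$ and $e_3e_4$ split $\cS$ into four orthogonal eigenlines. Hence $\ell_\pm$ is a line subbundle of $\cS^\pm$.

The orthogonal complement of $\ell_+$ in $\cS^+$ is the line annihilated by $\bar Z$ and $\bar\nu$, and similarly for $\ell_-$. Therefore, if $y,\hat y$ are the two points of $\tS$ over a point of $\Sigma$, then
\begin{equation}\label{eq:perp}
\ell_\pm(y)\perp\ell_\pm(\hat y).
\end{equation}
We give $\ell_\pm$ the connection obtained from the spin connection by orthogonal projection, and set
\[
E_\pm\coloneqq\operatorname{Hom}(\ell_\pm,N_\pm).
\]

\begin{lemma}\label{lem:K}
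$E_+\otimes E_-\cong\Lambda^{1,0}\tS$ as Hermitian line bundles with connection.
\end{lemma}

\begin{proof}
Let $\sigma_\pm\in\ell_\pm$. The right-hand side of \eqref{eq:mu} vanishes for $X=Z$ and $X=\nu$. It also vanishes for $X=\bar\nu$, because
\[
(\bar\nu\cdot\sigma_+,j\sigma_-)=-(\sigma_+,\nu\cdot j\sigma_-)=-(\sigma_+,j(\bar\nu\cdot\sigma_-))=0.
\]
So $\mu$ maps $\ell_+\otimes\ell_-$ onto $\C Z=T^{1,0}\tS$. Being parallel and unitary, $\mu$ intertwines the projected connections. Moreover $\la\cdot,\cdot\ra$ is a parallel unitary trivialization of $N_+\otimes N_-$. Thus $E_+\otimes E_-\cong(T^{1,0}\tS)^*$.
\end{proof}

\subsection{The test sections}
We treat the sign $+$. For the other sign, exchange $\nu$ with $\bar\nu$ and $\cS^+$ with $\cS^-$.

Let $\tau_1,\tau_2\in\Gamma(\cS^+)$ be given by Lemma~\ref{lem:twistor}, and let $t_\alpha$ be the orthogonal projection of $\tau_\alpha$ onto $\ell_+$. For $\psi\in C_c^\infty(E_+)$ put
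\[
s_\alpha\coloneqq\psi(t_\alpha)\in C_c^\infty(N_+).
\]

\begin{proposition}\label{prop:cover}
We have $\widetilde Q(s_1)+\widetilde Q(s_2)=2\cB_q(\psi)$.
\end{proposition}

\begin{proof}
We compute at a point $y\in\tS$. Choose a local unit section $\sigma$ of $\ell_+$ whose projected covariant derivative vanishes at $y$, and a unit spinor $\hat\sigma\in\cS^+$ orthogonal to $\sigma(y)$. Then $\nabla_Z\sigma=\beta\hat\sigma$ at $y$ for some $\beta\in\C$. Set $b\coloneqq\la A(Z,Z),\nu\ra$.

\smallskip
\noindent{\bf Step 1.} We show that $|\beta|=|b|$.

The tangential part of $\nabla_ZZ$ is a multiple of $Z$. Its normal part is
\[
A(Z,Z)=\la A(Z,Z),\bar\nu\ra\nu+b\bar\nu .
\]
Differentiating $Z\cdot\sigma=0$ in the direction $Z$ therefore gives
\[
b\,\bar\nu\cdot\sigma+\beta\,Z\cdot\hat\sigma=0 .
\]
Since $\nu\cdot\sigma=0$ and $\bar Z\cdot\hat\sigma=0$, it follows from \eqref{eq:cliff} that $|\bar\nu\cdot\sigma|^2=|Z\cdot\hat\sigma|^2=2$. Hence $|\beta|=|b|$.

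\smallskip
\noindent{\bf Step 2.} We differentiate $s_\alpha=(\tau_\alpha,\sigma)\psi(\sigma)$.

By \eqref{eq:twistor} and \eqref{eq:cliff},
\[
(\nabla_{\bar Z}\tau_\alpha,\sigma)=(\bar Z\cdot\tau_\alpha',\sigma)=-(\tau_\alpha',Z\cdot\sigma)=0 .
\]
Thus $\bar Z(\tau_\alpha,\sigma)=(\tau_\alpha,\nabla_Z\sigma)=\bar\beta(\tau_\alpha,\hat\sigma)$, and at $y$
\[
\nabla^\perp_{\bar Z}s_\alpha=(\tau_\alpha,\sigma)\,(\nabla_{\bar Z}\psi)(\sigma)+\bar\beta\,(\tau_\alpha,\hat\sigma)\,\psi(\sigma).
\]

\smallskip
\noindent{\bf Step 3.} We sum over $\alpha$.

By \eqref{eq:parseval} and $\sigma\perp\hat\sigma$, the mixed terms cancel. Using Step 1 we obtain
\[
\sum_\alpha|\nabla^\perp_{\bar Z}s_\alpha|^2=w_q\big(|\db\psi|^2+|b|^2|\psi|^2\big).
\]
In the same way,
\[
\sum_\alpha|\la A(Z,Z),s_\alpha\ra|^2=w_q|b|^2|\psi|^2,\qquad
\sum_\alpha|s_\alpha|^2=w_q|\psi|^2 .
\]
When these three identities are inserted into Lemma~\ref{lem:MW}, the terms containing $b$ cancel, and the proposition follows.
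\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The statement about $E_+\otimes E_-$ is Lemma~\ref{lem:K}. For $x\in\Sigma$ with preimages $y,\hat y\in\tS$, define
\[
(V_\alpha\psi)(x)\coloneqq s_\alpha(y)+s_\alpha(\hat y).
\]
Locally the two summands are sections of two orthogonal parallel subbundles of $N\Sigma\otimes\C$. Hence the integrand of $Q(V_\alpha\psi)$ at $x$ is the sum of the integrands of $\widetilde Q(s_\alpha)$ at $y$ and at $\hat y$, minus
\[
2\operatorname{Re}\big(\mathcal Rs_\alpha(y),s_\alpha(\hat y)\big).
\]
Choose unit spinors $\sigma\in\ell_+(y)$ and $\hat\sigma\in\ell_+(\hat y)$. By \eqref{eq:parseval} and \eqref{eq:perp},
\[
\sum_\alpha\big(\mathcal Rs_\alpha(y),s_\alpha(\hat y)\big)
=\big(\mathcal R\psi_y(\sigma),\psi_{\hat y}(\hat\sigma)\big)\sum_\alpha(\tau_\alpha,\sigma)\overline{(\tau_\alpha,\hat\sigma)}=0 .
\]
So $\sum_\alpha Q(V_\alpha\psi)=\sum_\alpha\widetilde Q(s_\alpha)$, and Proposition~\ref{prop:cover} gives \eqref{eq:trace}.
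\end{proof}

\begin{corollary}\label{cor:codim}
If $I=\ind(\Sigma)<\infty$, then for every $q$ and each sign, $\cB_q\ge0$ on a subspace of $C_c^\infty(E_\pm)$ of complex codimension at most $2I$.
\end{corollary}

\begin{proof}
Require $V_1\psi$ and $V_2\psi$ to lie in the subspace of Lemma~\ref{lem:index}.
\end{proof}

\section{Proof of Theorem \ref{thm:sheets}}\label{sec4}

From now on $g$ has positive scalar curvature. Since $\Sph^4$ is compact and $1-x\cdot q=\frac12|x-q|^2$, we have
\begin{equation}\label{eq:bounds}
c\le v\le C,\qquad c\le\kappa\le C,\qquad c\,d_g(\cdot,q)^2\le w_q\le C\,d_g(\cdot,q)^2 .
\end{equation}
We may assume in this section that $I\coloneqq\ind(\Sigma)$ is finite. The induced immersion of $\tS$ is again denoted by $f$.

\subsection{Meromorphic sections}

\begin{proposition}\label{prop:mero}
Let $y_1,\dots,y_k\in\tS$ be distinct points. There is a complex vector space $\mathcal M$ of meromorphic sections of $E_+$, with $\dim\mathcal M\ge k-4I$, such that every nonzero $\psi\in\mathcal M$ has the following properties:
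\begin{enumerate}
\item $\psi$ has at least one pole, and all of its poles are simple and lie in $\{y_1,\dots,y_k\}$;
\item $\psi$ is square integrable outside every neighborhood of $\{y_1,\dots,y_k\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Corollary~\ref{cor:codim} to $E_-$ at two antipodal points of $\Sph^4$ and add the two inequalities. This gives a subspace $Y\subset C_c^\infty(E_-)$ of codimension at most $4I$ on which $\int v|\db\varphi|^2\ge\int v\kappa|\varphi|^2$. By \eqref{eq:bounds},
\begin{equation}\label{eq:gap}
\|\varphi\|_{L^2}\le C\|\db\varphi\|_{L^2},\qquad\varphi\in Y .
\end{equation}

For each $j$, cut off a local meromorphic section to obtain a compactly supported section $\psi_j$ of $E_+$ which is smooth away from $y_j$ and meromorphic near $y_j$, with a simple pole at $y_j$. The form $\db\psi_j$ on $\tS\setminus\{y_j\}$ extends by zero to a smooth compactly supported $E_+$-valued $(0,1)$-form $h_j$.

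By Lemma~\ref{lem:K}, the product of a section of $E_\pm$ and an $E_\mp$-valued $(0,1)$-form is a $2$-form. Integrating it identifies $L^2(E_+)$ with the dual of $L^2(\Lambda^{0,1}\otimes E_-)$. By \eqref{eq:gap}, the functional $\db\varphi\mapsto-\int h_j\varphi$ is well defined and bounded on $\db Y$. The Hahn--Banach theorem gives $u_j\in L^2(E_+)$ such that
\[
L_j(\varphi)\coloneqq\int_{\tS}u_j\,\db\varphi+h_j\,\varphi=0\qquad\text{for all }\varphi\in Y .
\]
Thus $L_1,\dots,L_k$ are linear functionals on $C_c^\infty(E_-)/Y$, a space of dimension at most $4I$. Consequently
\[
\mathcal A\coloneqq\Big\{a\in\C^k\ \Big|\ \sum_ja_jL_j=0\Big\}
\]
has dimension at least $k-4I$.

For $a\in\mathcal A$, the section $u=\sum_ja_ju_j$ is a weak solution of $\db u=\sum_ja_jh_j$, and so it is smooth. Therefore $\psi=\sum_ja_j\psi_j-u$ is meromorphic and satisfies (2). Its poles are simple, and they are exactly the points $y_j$ with $a_j\ne0$. Let $\mathcal M$ be the space of these sections.
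\end{proof}

\subsection{Local coordinates}

\begin{lemma}\label{lem:chart}
There is $c_0=c_0(g)\in(0,1)$ with the following property. Let $0<\rho\le1$, let $y\in\tS$ lie over a point of $\Sigma_\rho$, and set $r\coloneqq c_0\rho$. Then there are a neighborhood $U\subset B_{\rho/2}(y)$ of $y$, a biholomorphic map $z:U\to\{|z|<r\}$ with $z(y)=0$, and a holomorphic frame $e$ of $E_+$ on $U$, such that the induced metric is $\lambda^2|dz|^2$ and
\begin{equation}\label{eq:chart}
c\le\lambda\le C,\qquad c\le|e|\le C,\qquad c|z|\le d_g(f,f(y))\le C|z|\qquad\text{on }U .
\end{equation}
\end{lemma}

\begin{proof}
The metrics $\rho^{-2}g$, $0<\rho\le1$, have uniformly bounded geometry. In such a metric $|A|\le1$ on the unit ball about $y$. Hence, in normal coordinates at $f(y)$, a neighborhood of $y$ is a graph of small gradient over a disc of definite radius in the tangent plane. Interior estimates for the minimal surface system bound all derivatives of this graph on a smaller disc. There we may choose isothermal coordinates with uniform bi-Lipschitz bounds. Scaling back gives $z$ and the first and third estimates.

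In the rescaled metric, the curvature of $E_+$ is bounded in terms of $|A|^2$ and the ambient curvature. So for any holomorphic frame $e_0$ on the coordinate disc, the Laplacian of $\log|e_0|$ is uniformly bounded. Write $\log|e_0|=u+\operatorname{Re}H$, where $u$ is the Newtonian potential of this Laplacian and $H$ is holomorphic. Then $|u|\le C$, and $e=e^{-H}e_0$ satisfies the second estimate.
\end{proof}

\subsection{Cutting off the poles}

\begin{proof}[Proof of Theorem~\ref{thm:sheets}]
Choose $y_j\in\tS$ over $p_j$. The neighborhoods $U_j$ given by Lemma~\ref{lem:chart} are disjoint. Set
\[
\delta\coloneqq e^{-C_1/\rho^2},\qquad T\coloneqq\log\frac r{2\delta}=\frac{C_1}{\rho^2}-\log\frac2{c_0\rho}.
\]
If $C_1$ is large in terms of $g$, then $T\ge C_1/(2\rho^2)$ for all $0<\rho\le1$. In particular $\delta/r\le e^{-C_1/2}$ is as small as we wish. Since $d_g(f(y_j),q)\le\delta$, it follows from \eqref{eq:bounds} and \eqref{eq:chart} that on each $U_j$
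\begin{equation}\label{eq:wlocal}
w_q\le C|z|^2\quad\text{for }|z|\ge\delta,\qquad\qquad w_q\ge c\rho^2\quad\text{for }|z|\ge r/2 .
\end{equation}
The constants here and below do not depend on $C_1$.

Fix a smooth function $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Define $\eta\coloneqq\theta\big(T^{-1}\log(|z|/\delta)\big)$ on each $U_j$, and $\eta\coloneqq1$ elsewhere. Then $\eta$ is smooth, $d\eta$ is supported in the annuli $\{\delta\le|z|\le r/2\}$, and
\begin{equation}\label{eq:cap}
\int_{U_j}|d\eta|^2\le\frac CT\le\frac{C\rho^2}{C_1}.
\end{equation}

Let $\mathcal M$ be the space of Proposition~\ref{prop:mero}, and let $\psi\in\mathcal M$. On $U_j$ write $\psi=he$ and set
\[
m_j\coloneqq\int_{r/2<|z|<r}|h|^2,
\]
the integral being taken with respect to Lebesgue measure. The mean value inequality on discs of radius $r/4$ gives $|h|^2\le16m_j/(\pi r^2)$ on the circle $|z|=3r/4$. The function $zh$ is holomorphic on $U_j$, so the maximum principle yields
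\begin{equation}\label{eq:zh}
|zh|^2\le Cm_j\qquad\text{for }|z|\le3r/4 .
\end{equation}
We have $\db(\eta\psi)=(\db\eta)\psi$. By \eqref{eq:wlocal}, \eqref{eq:cap} and \eqref{eq:zh},
\[
\int_{\tS}w_q|\db(\eta\psi)|^2\le\frac{C\rho^2}{C_1}\sum_jm_j .
\]
On the other hand, \eqref{eq:bounds} and the second inequality in \eqref{eq:wlocal} give
\[
\int_{\tS}w_q\kappa|\eta\psi|^2\ge c\rho^2\sum_jm_j .
\]
If $\psi\neq0$, then $\psi$ has a pole, and so $\sum_jm_j>0$. We fix $C_1$ so large that $C/C_1<c$. Then
\begin{equation}\label{eq:neg}
\cB_q(\eta\psi)<0\qquad\text{for all }\psi\in\mathcal M\setminus\{0\}.
\end{equation}

It remains to make the supports compact. Since $\tS$ is complete, there are $\zeta_n\in C_c^\infty(\tS)$ with $0\le\zeta_n\le1$ and $|d\zeta_n|\le1/n$, which are eventually equal to $1$ on each compact set. The sections $\eta\psi$ and $\db(\eta\psi)$ are square integrable, and $w_q$ and $\kappa$ are bounded. Hence
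\[
\cB_q(\zeta_n\eta\psi)\to\cB_q(\eta\psi)\qquad\text{for every }\psi\in\mathcal M .
\]
As $\mathcal M$ is finite dimensional, \eqref{eq:neg} shows that the form $\psi\mapsto\cB_q(\zeta_n\eta\psi)$ is negative definite for large $n$. Corollary~\ref{cor:codim} now gives
\[
k-4I\le\dim\mathcal M\le2I,
\]
that is, $k\le6I$.
\end{proof}

\section{Proof of Theorem \ref{main}: instability part}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $p$ be any point of a complete minimal surface $\Sigma$. Since $A$ is continuous, $p\in\Sigma_\rho$ for all small $\rho$. Theorem~\ref{thm:sheets} with $k=1$ and $q=f(p)$ gives $\ind(\Sigma)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $I=\ind(\Sigma)<\infty$. Let $\delta=e^{-C_1/\rho^2}$ and
\[
G_q\coloneqq\{p\in\Sigma_\rho\mid d_g(f(p),q)\le\delta\}.
\]
By Theorem~\ref{thm:sheets}, a maximal $\rho$-separated subset of $G_q$ has at most $6I$ points. So $G_q$ is covered by at most $6I$ balls $B_\rho(p)$ with $p\in\Sigma_\rho$. On such a ball the Gauss curvature is at least $-C\rho^{-2}$, and volume comparison bounds its area by $C\rho^2\le C$. Thus $|G_q|\le CI$ for every $q$. By Tonelli's theorem,
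\[
c\,\delta^4|\Sigma_\rho|\le\int_{\Sigma_\rho}\operatorname{vol}_g\{q\mid d_g(f(p),q)\le\delta\}\,dp=\int_{\Sph^4}|G_q|\,dq\le CI .
\]
This proves \eqref{eq:regular}.

If $|A|$ is bounded, then $\Sigma=\Sigma_\rho$ for some $\rho$. Finitely many balls of radius $\delta$ cover $\Sph^4$. Hence $\Sigma$ is a finite union of sets $G_q$, and so it has finite diameter. Being complete, it is closed.

Finally, let $\Sigma$ be closed and choose $\rho$ with $\Sigma_\rho=\Sigma$. Every cover $\Sigma'$ satisfies $\Sigma'_\rho=\Sigma'$ for the same $\rho$. If $\Sigma'$ has $d$ sheets, then \eqref{eq:regular} gives $\ind(\Sigma')\ge e^{-C/\rho^2}|\Sigma|\,d$.
\end{proof}

\section{Proof of Theorem \ref{main}: area part}\label{sec6}

Let $\Sigma$ be closed. In view of \eqref{eq:regular}, it remains to estimate the area of $\Sigma\setminus\Sigma_\rho$. Let $K$ be the Gauss curvature and $K^-\coloneqq\max\{0,-K\}$. The Gauss equation says that $K+\frac12|A|^2$ is a sectional curvature of $g$. Together with the Gauss--Bonnet theorem, this gives
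\begin{equation}\label{eq:GB}
\int_\Sigma|A|^2+\int_\Sigma K^-\le C\big(|\Sigma|+\gamma(\Sigma)\big).
\end{equation}

We need two classical estimates, the small curvature estimate of Choi and Schoen \cite{CS} and an area estimate of Fiala \cite{Fiala}. Since no local area bound is available here, we prove them in the intrinsic form that we use.

\begin{lemma}\label{lem:eps}
There is $\varepsilon_0=\varepsilon_0(g)>0$ such that, if $0<\rho\le1$ and $|A|(p)>\rho^{-1}$, then
\[
\int_{B_\rho(p)}|A|^2\ge\varepsilon_0 .
\]
\end{lemma}

\begin{proof}
Let $p'$ maximize $(\rho-d(p,\cdot))|A|$ on $\overline{B_\rho(p)}$. Put $a\coloneqq|A|(p')$ and $t\coloneqq\rho-d(p,p')$. Then $at>1$, so $a>1$. By maximality, $|A|\le2a$ on $B_{t/2}(p')$, and
\[
B_{1/(2a)}(p')\subset B_{t/2}(p')\subset B_\rho(p).
\]
In the metric $a^2g$ we thus have $|A|(p')=1$ and $|A|\le2$ on $B_{1/2}(p')$. As in Lemma~\ref{lem:chart}, a neighborhood of $p'$ is a graph over a disc of definite radius, and $|\nabla A|\le C$ there. Hence $|A|\ge\frac12$ on a subset of $B_{1/2}(p')$ of definite area. The integral of $|A|^2$ is scale invariant, which finishes the proof.
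\end{proof}

\begin{lemma}\label{lem:fiala}
If $F\subset\Sigma$ consists of $k\ge1$ points and $t>0$, then
\[
|\{d(\cdot,F)<t\}|\le\frac{t^2}2\Big(2\pi k+\int_\Sigma K^-\Big).
\]
\end{lemma}

\begin{proof}
For $p\in F$ and a unit vector $\xi\in T_p\Sigma$, let $t_\xi$ be the largest $s\in[0,t]$ with $d(\exp_p(s\xi),F)=s$. The segments $\{\exp_p(s\xi)\mid0<s<t_\xi\}$ are pairwise disjoint, and they cover $\{d(\cdot,F)<t\}$ up to a null set. Along each of them the area element is $J\,ds\,d\xi$, where $J>0$ and
\[
J''=-KJ,\qquad J(0)=0,\qquad J'(0)=1 .
\]
Thus $J'\le1+\int_0^{t_\xi}K^-J\,ds$ on $[0,t_\xi]$, and
\[
\int_0^{t_\xi}J\,ds\le\frac{t^2}2\Big(1+\int_0^{t_\xi}K^-J\,ds\Big).
\]
Integrate over $\xi$ and sum over $p\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $0<\rho\le1$. We claim that there is $C_2=C_2(g)\ge1$ with
\begin{equation}\label{eq:bad}
|\Sigma\setminus\Sigma_\rho|\le C_2\rho^2\big(|\Sigma|+\gamma(\Sigma)\big).
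\end{equation}
We may assume that $\{|A|>\rho^{-1}\}$ is nonempty. Let $F$ be a maximal $2\rho$-separated subset of it. The balls $B_\rho(p)$, $p\in F$, are disjoint, so Lemma~\ref{lem:eps} gives
\[
\#F\le\varepsilon_0^{-1}\int_\Sigma|A|^2 .
\]
Every point of $\Sigma\setminus\Sigma_\rho$ is at distance less than $\rho$ from $\{|A|>\rho^{-1}\}$, hence at distance less than $3\rho$ from $F$. Now \eqref{eq:bad} follows from Lemma~\ref{lem:fiala} with $t=3\rho$ and from \eqref{eq:GB}.

Given $0<\varepsilon\le1$, take $\rho^2=\varepsilon/(2C_2)$. Adding \eqref{eq:regular} and \eqref{eq:bad}, we obtain
\[
|\Sigma|\le e^{2CC_2/\varepsilon}\ind(\Sigma)+\tfrac12|\Sigma|+\tfrac\varepsilon2\gamma(\Sigma).
\]
Absorbing $\frac12|\Sigma|$ and enlarging the constant gives \eqref{eq:main}.
\end{proof}

\appendix

\section{Twistor spinors on the conformal sphere}\label{appA}

We prove Lemma~\ref{lem:twistor}. The facts about Killing and twistor spinors used here can be found in \cite{BFGK}.

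First let $g=g_0$. The connection $\nabla_X-\frac12X\cdot$ on $\cS$ is flat, and $\Sph^4$ is simply connected. So there is a spinor field $\phi$ with
\[
\nabla_X\phi=\tfrac12X\cdot\phi,\qquad \phi(q)\in\cS^\mp,\qquad|\phi(q)|^2=2 .
\]
Its component $\tau\coloneqq\phi^\pm$ satisfies $\nabla_X\tau=\frac12X\cdot\phi^\mp$, and is therefore a twistor spinor.

Let $x(t)$ be a unit speed geodesic starting at $q$, and let $\phi_0(t)$ be the parallel transport of $\phi(q)$ along it. Solving the equation for $\phi$ along the geodesic, we find
\[
\phi(x(t))=\cos\tfrac t2\;\phi_0(t)+\sin\tfrac t2\;\dot x(t)\cdot\phi_0(t).
\]
The first term lies in $\cS^\mp$ and the second in $\cS^\pm$. Hence
\[
|\tau|^2=2\sin^2\tfrac t2=1-x\cdot q .
\]

For $g=v^2g_0$, the two spinor bundles are identified isometrically, and the twistor equation is conformally covariant: $\tau$ is a twistor spinor of $g_0$ if and only if $v^{1/2}\tau$ is one of $g$. Put $\tau_1\coloneqq v^{1/2}\tau$ and $\tau_2\coloneqq j\tau_1$. Both are twistor spinors of $g$ with values in $\cS^\pm$, and $(\tau_\alpha,\tau_\beta)=w_q\delta_{\alpha\beta}$. Since $\cS^\pm$ has rank two, this is equivalent to \eqref{eq:parseval}.

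\section{An example}\label{appB}

We show that Theorem~\ref{main}(1) fails for conformal metrics defined only on an open subset of $\Sph^4$, even when the scalar curvature has a positive lower bound.

Let $h$ be the product metric on $\mathbb H^2\times\Sph^2$, the factors having curvature $-1$ and $1$. It is scalar flat and conformal to the complement of a great circle in $\Sph^4$. Let $\vartheta$ be the distance in $\Sph^2$ from a fixed point $o$, and set
\[
M\coloneqq\mathbb H^2\times\{\vartheta<\pi/3\},\qquad u\coloneqq7+\cos\vartheta,\qquad g\coloneqq u^2h .
\]
On $M$ we have
\[
\Scal_g=-6u^{-3}\Delta_hu=12u^{-3}\cos\vartheta\ge\tfrac{6}{8^3}.
\]

The surface $\Sigma=\mathbb H^2\times\{o\}$ is complete. It is totally geodesic, being the fixed point set of the rotations about $o$. Let $X:\mathbb H^2\to T_o\Sph^2$ be smooth with compact support. Relative to the hyperbolic area, the graph of $\exp_o(tX)$ has area density
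\[
\big(64-8t^2|X|^2\big)\big(1+\tfrac{t^2}2|\nabla X|^2\big)+O(t^3).
\]
Hence the second variation of area is
\[
64\int_{\mathbb H^2}\Big(|\nabla X|^2-\tfrac14|X|^2\Big).
\]
This is nonnegative, because the bottom of the spectrum of $\mathbb H^2$ is $\frac14$. Thus $\Sigma$ is a complete stable minimal surface in $(M,g)$.

\end{document}
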